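\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\sch}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]

\begin{document}

\begin{center}
{\large\textbf{AN ELEMENTARY PROOF OF THE SUBELLIPTIC ESTIMATES\\
FOR QUADRATIC DIFFERENTIAL OPERATORS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
\textbf{Abstract.} We give a short proof of K.~Pravda-Starov's global subelliptic estimates for accretive quadratic operators whose singular space is zero or symplectic, with the full exponent $2/(2k_0+1)$. The smoothing properties of the semigroup are read off from its energy identity, by commuting first order operators with the evolution. The parallelogram law and a telescoping sum then turn them into the subelliptic estimate. No weight function, Lyapunov functional, Fourier integral operator or interpolation theorem is needed.

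\medskip
\noindent
\textbf{Key words.} Quadratic operators, subellipticity, singular space, contraction semigroups.

\medskip
\noindent
\textbf{2020 AMS Subject Classification.} 35H20, 35B65, 47D06.

\section{Introduction}

\subsection{Basic facts about quadratic differential operators}

Quadratic operators are the local models for pseudodifferential operators near doubly characteristic points. Their theory in the elliptic case goes back to J.~Sj\"ostrand~\cite{Sj}. Without ellipticity, an operator with a non-negative real part may still gain regularity, because its imaginary part carries the dissipation to other directions of the phase space. The singular space of M.~Hitrik and K.~Pravda-Starov~\cite{HPS} records the directions which are never reached, and the gain in the other directions was quantified by Pravda-Starov in~\cite{PS}. This note gives a simpler proof of the two theorems of that paper.

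Throughout, $q$ is a complex-valued quadratic form in $X=(x,\xi)\in\rr^{2n}$, $n\geq1$, such that
\begin{equation}\label{pos}
\re q\geq0.
\end{equation}
We write $a^w$ for the Weyl quantization of a symbol $a$, normalized so that $\xi_j^w=D_{x_j}=-i\partial_{x_j}$. The norm and the inner product of $L^2(\rr^n)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\sch$ is the Schwartz space on $\rr^n$. The operator $P=q^w$ is given the domain
$$D(q)=\{u\in L^2(\rr^n): q^wu\in L^2(\rr^n)\}.$$
By \cite[pp.~425--426]{Ho95}, $P$ is the closure of its restriction to $\sch$ and is maximal accretive. Hence
$$T_t=e^{-tP},\qquad t\geq0,$$
is a strongly continuous semigroup of contractions on $L^2(\rr^n)$. Moreover, for $u\in\sch$ the map $t\mapsto T_tu$ is continuous from $[0,+\infty)$ to $\sch$ \cite[Theorem~4.2]{Ho95}. It is then $C^1$ with values in $\sch$, since
\begin{equation}\label{ftc}
u-T_tu=\int_0^tT_sPu\,ds.
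\end{equation}
These facts hold under (\ref{pos}) alone and involve no gain of regularity. A direct proof of the continuity in $\sch$ is included in the appendix.

Let $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. The Hamilton map $F$ of $q$ is defined by $q(X;Y)=\sigma(X,FY)$, where $q(\cdot\,;\cdot)$ is the polarized form. Explicitly,
\begin{equation}\label{ham}
2FX=\big(\partial_\xi q(X),-\partial_xq(X)\big).
\end{equation}
We set
$$S_k=\Big(\bigcap_{j=0}^{k}\Ker\big[\re F(\im F)^j\big]\Big)\cap\rr^{2n},\qquad S=\bigcap_{k\geq0}S_k.$$
The space $S$ is the \emph{singular space} of $q$. We denote by $k_0$ the least integer such that $S_{k_0}=S$. By the Cayley--Hamilton theorem, $0\leq k_0\leq2n-1$.

\subsection{Statement of the main results}

With $\langle X\rangle=(1+|X|^2)^{1/2}$, Theorems~1.2.1 and~1.2.2 of \cite{PS} read as follows.

\begin{theorem}\label{th1}
Assume \eqref{pos} and $S=\{0\}$. There is $C>0$ such that for all $u\in D(q)$,
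$$\big\|\big(\langle(x,\xi)\rangle^{2/(2k_0+1)}\big)^wu\big\|\leq C\big(\|q^wu\|+\|u\|\big).$$
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{pos} and that $\sigma$ is non-degenerate on $S$. Let $(x',\xi')$ be linear symplectic coordinates on the symplectic orthogonal complement $S^{\sigma\perp}$, regarded as linear functions on $\rr^{2n}=S^{\sigma\perp}\oplus S$ which vanish on $S$. There is $C>0$ such that for all $u\in D(q)$,
$$\big\|\big(\langle(x',\xi')\rangle^{2/(2k_0+1)}\big)^wu\big\|\leq C\big(\|q^wu\|+\|u\|\big).$$
\end{theorem}

Estimates of this type with $k_0=1$ appear in the work of B.~Helffer and F.~Nier~\cite{HN} and of F.~H\'erau, J.~Sj\"ostrand and C.~Stolk~\cite{HSS} on Fokker--Planck operators. We know of four proofs of Theorem~\ref{th1} in general. The original one~\cite{PS} uses the Wick quantization of a bounded weight, built by an induction with several layers of cutoffs. M.~Hitrik, K.~Pravda-Starov and J.~Viola gave two more. In \cite{HPV18} they treat $T_t$ as a Fourier integral operator on the FBI transform side and study a Hamilton--Jacobi equation for the weights. In \cite{HPV17} they prove short-time bounds for $T_t$ by means of a time-dependent Lyapunov functional with recursively chosen coefficients, and conclude by real interpolation between domains of maximal accretive operators. Finally, P.~Alphonse and J.~Bernier~\cite{AB} obtain anisotropic estimates for any singular space from the polar decomposition of $T_t$, again followed by interpolation.

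The closest to this note is \cite{HPV17}. We keep its plan, smoothing first and subellipticity second, which B.~Farkas and A.~Lunardi~\cite{FL} had used for Ornstein--Uhlenbeck operators. Our two intermediate statements, Proposition~\ref{prop} and Lemma~\ref{lem}, are essentially known: compare \cite[Corollary~1.2 and Proposition~2.7]{HPV17} and \cite[Theorem~2.6]{AB}. Our contribution is to prove each of them by a short direct computation.

The idea for the first one is the following. If $a$ is a real linear form with $a^2\leq\re q$, the energy identity bounds the function
$$f(s)=T_s\,a^w\,T_{t-s}u,\qquad0\leq s\leq t,$$
in $L^2(ds)$. Its derivatives at $s=0$ are, up to sign, the iterated commutators of $P$ with $a^w$, applied to $T_tu$. These commutators stay in a finite-dimensional space, so for small $t$ the function $f$ behaves like a polynomial, and $f^{(j)}(0)=O(t^{-j-1/2})$. The commutators of order at most $k_0$ give all linear forms vanishing on $S$. One derivative therefore costs $t^{-k_0-1/2}$, and the exponent in the theorems is the reciprocal of $k_0+1/2$.

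The ingredients are classical. The commutation formula (\ref{egorov}) is the exact Egorov property of quadratic semigroups, see \cite{Ho95}. The polynomial argument is the usual small-time bound for a controllability Gramian, see \cite{Se} and, for real Hamilton flows, \cite[Section~2]{HPV18}. The proof of Lemma~\ref{lem} uses a dyadic decomposition of the kind familiar from real interpolation. Its main point, (\ref{square}), is a square function estimate for ergodic averages, see \cite{JOR}; for isometries, the identity behind it is a case of an identity of Ky Fan, see \cite{We}.

\section{Proof of Theorem~\ref{th1}}\label{sec2}

We write $f\lesssim g$ when $f\leq Cg$ with a constant independent of the times, functions and linear forms involved. Let $V$ be the space of complex-valued linear forms on $\rr^{2n}$ which vanish on $S$, and fix a norm $|\cdot|$ on $V$. The following smoothing estimate requires no assumption on $S$.

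\begin{proposition}\label{prop}
Assume \eqref{pos}. There is $0<t_0\leq1$ such that for $1\leq p\leq4$, $\ell_1,\dots,\ell_p\in V$, $0<t\leq t_0$ and $u\in\sch$,
$$\|\ell_1^w\cdots\ell_p^w\,T_tu\|\lesssim|\ell_1|\cdots|\ell_p|\;t^{-p(k_0+1/2)}\|u\|.$$
\end{proposition}

We prove it in Section~\ref{sec4}. The next lemma converts such bounds into a stationary estimate.

\begin{lemma}\label{lem}
Let $N:\sch\to\sch$ be a continuous linear operator, symmetric for the $L^2$ inner product, and extend it to $\sch'$ by duality. Suppose that for some $K,t_0>0$,
\begin{equation}\label{hyp}
\|N^2T_tu\|\leq Kt^{-2}\|u\|,\qquad0<t\leq t_0,\quad u\in\sch.
\end{equation}
Then $\|Nu\|\lesssim\|Pu\|+\|u\|$ for all $u\in D(q)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem}]
Let first $u\in\sch$. For $j\geq0$, put $t_j=2^{-j}t_0$ and $A_j=T_{t_j}$, so that $A_{j+1}^2=A_j$, and set
$$w_j=t_j^{-1}(1-A_j)u,\qquad c_j=\|w_j-A_jw_j\|=t_j^{-1}\|(1-A_j)^2u\|.$$
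For $j\geq1$ we have $w_j+A_jw_j=2w_{j-1}$. The parallelogram law gives
$$c_j^2+4\|w_{j-1}\|^2=2\|w_j\|^2+2\|A_jw_j\|^2\leq4\|w_j\|^2.$$
These inequalities telescope, and $\|w_j\|\leq\|Pu\|$ by (\ref{ftc}). Therefore
\begin{equation}\label{square}
\sum_{j\geq1}c_j^2\leq4\|Pu\|^2.
\end{equation}

We now approximate $u$ by
$$u_j=u-(1-A_j)^2u=2T_{t_j}u-T_{2t_j}u,$$
which tends to $u$ in $\sch$. The increments are
$$d_j=u_j-u_{j-1}=(1-A_j^2)^2u-(1-A_j)^2u=A_j(2+A_j)(1-A_j)^2u.$$
Thus $\|d_j\|\leq3t_jc_j$ and, by (\ref{hyp}), $\|N^2d_j\|\leq3Kt_j^{-1}c_j$. For $1\leq i\leq j$ it follows that
$$|(Nd_i,Nd_j)|=|(N^2d_i,d_j)|\leq9K\,2^{-(j-i)}c_ic_j.$$
Summing, and using $2c_ic_j\leq c_i^2+c_j^2$ and (\ref{square}), we get
$$\|N(u_J-u_0)\|^2\leq9K\sum_{i,j\geq1}2^{-|i-j|}c_ic_j\leq27K\sum_{j\geq1}c_j^2\leq108K\|Pu\|^2.$$
Since $u_0=A_0(2-A_0)u$, we also have $\|Nu_0\|^2=(N^2u_0,u_0)\leq9Kt_0^{-2}\|u\|^2$. Letting $J\to+\infty$ proves the estimate on $\sch$.

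If $u\in D(q)$, choose $v_k\in\sch$ tending to $u$ in the graph norm of $P$. Then $(Nv_k)$ is a Cauchy sequence in $L^2$ which tends to $Nu$ in $\sch'$, so the estimate passes to the limit.
\end{proof}

To prove Theorem~\ref{th1}, it remains to check (\ref{hyp}) for
$$N=\big(\langle X\rangle^{2/\kappa}\big)^w,\qquad\kappa=2k_0+1.$$
This operator is continuous on $\sch$, and symmetric because its symbol is real. Its power $N^{2\kappa}$ has order $4$, so that (see Section~\ref{weyl})
\begin{equation}\label{order4}
\|N^{2\kappa}v\|^2\lesssim\sum_{|\alpha|+|\beta|\leq4}\|x^\alpha D_x^\beta v\|^2,\qquad v\in\sch.
\end{equation}
As $S=\{0\}$, all the coordinates $x_j$, $\xi_j$ belong to $V$. Proposition~\ref{prop} then gives
$$\|N^{2\kappa}T_tu\|\lesssim t^{-2\kappa}\|u\|,\qquad0<t\leq t_0,\quad u\in\sch.$$
For $v\in\sch$ the sequence $j\mapsto\|N^jv\|$ is log-convex, because
$$\|N^jv\|^2=(N^{j-1}v,N^{j+1}v)\leq\|N^{j-1}v\|\,\|N^{j+1}v\|.$$
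Hence
\begin{equation}\label{convex}
\|N^2T_tu\|\leq\|T_tu\|^{1-1/\kappa}\|N^{2\kappa}T_tu\|^{1/\kappa}\lesssim t^{-2}\|u\|,
\end{equation}
and Lemma~\ref{lem} yields Theorem~\ref{th1}.\qed

\section{Proof of Theorem~\ref{th2}}

We may assume $S\neq\rr^{2n}$, since otherwise the left-hand side of the estimate is $\|u\|$. Complete $(x',\xi')$ by linear symplectic coordinates $(x'',\xi'')$ on $S$. A real linear symplectic change of variables conjugates $\re F$ and $\im F$, so it preserves $k_0$. It acts on Weyl operators by conjugation with a unitary operator which preserves $\sch$ \cite[Theorem~18.5.9]{Ho}. We can therefore suppose that $(x',x'';\xi',\xi'')$ are the standard coordinates and that $S=\{x'=\xi'=0\}$.

The operator $N=(\langle(x',\xi')\rangle^{2/\kappa})^w$ then acts only in the variable $x'$. Applying (\ref{order4}) for fixed $x''$ and integrating in $x''$, we find
$$\|N^{2\kappa}v\|^2\lesssim\sum_{|\alpha|+|\beta|\leq4}\|(x')^\alpha D_{x'}^\beta v\|^2,\qquad v\in\sch.$$
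The forms $x_j'$, $\xi_j'$ belong to $V$. Proposition~\ref{prop} therefore gives (\ref{convex}) as before, and Lemma~\ref{lem} applies.\qed

\section{Proof of Proposition~\ref{prop}}\label{sec4}

By (\ref{pos}), we can write $\re q=\sum_{m=1}^{2n}a_m^2$ with real linear forms $a_m$, some of which may be zero.

\medskip
\noindent
\textit{Step 1: the commutators span $V$.} For any complex linear form $\ell$, (\ref{ham}) gives $\{q,\ell\}=2\ell\circ F$. Since $[q^w,\ell^w]=-i\{q,\ell\}^w$, we have
\begin{equation}\label{comm}
[P,\ell^w]=(M\ell)^w,\qquad\text{where}\quad M\ell=2\,\ell\circ\im F-2i\,\ell\circ\re F.
\end{equation}
Let $V_k$ be the complex span of the real forms $a_m\circ(\im F)^j$, $1\leq m\leq2n$, $0\leq j\leq k$. The real kernel of $\re F$ is the radical of $\re q$, that is, the common zero set of the $a_m$. So $V_k$ is exactly the space of linear forms vanishing on $S_k$. In particular, $V_{k_0}=V_{k_0+1}=V$, and $\ell\circ\re F\in V_0$ for every $\ell$. By (\ref{comm}),
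$$V_{k+1}=V_0+V_k\circ\im F=V_0+MV_k.$$
It follows that
\begin{equation}\label{span}
MV\subset V,\qquad V=\operatorname{span}\{M^ja_m:\ 0\leq j\leq k_0,\ 1\leq m\leq2n\}.
\end{equation}

\medskip
\noindent
\textit{Step 2: the energy identity.} Let $u\in\sch$. By (\ref{comm}), the function $r\mapsto T_{s-r}(e^{-rM}\ell)^wT_ru$ has zero derivative on $[0,s]$. Comparing its end values gives
\begin{equation}\label{egorov}
T_s\,\ell^w=(e^{-sM}\ell)^w\,T_s\quad\text{on }\sch,\qquad s\geq0.
\end{equation}
Since $(a_m^2)^w=(a_m^w)^2$, we also have
$$-\frac{d}{ds}\|T_su\|^2=2\re(PT_su,T_su)=2\sum_m\|a_m^wT_su\|^2.$$
Fix $0<t\leq1$ and put $v=T_tu\in\sch$. For $0\leq s\leq t$, (\ref{egorov}) shows that $(e^{-sM}a_m)^wv=T_sa_m^wT_{t-s}u$. As $T_s$ is a contraction,
\begin{equation}\label{energy}
\sum_m\int_0^t\|(e^{-sM}a_m)^wv\|^2ds\leq\sum_m\int_0^t\|a_m^wT_{t-s}u\|^2ds\leq\frac12\|u\|^2.
\end{equation}

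\medskip
\noindent
\textit{Step 3: the case $p=1$.} Consider the finite quantity
$$E=\sum_m\sum_{j=0}^{k_0}t^{2j+1}\|(M^ja_m)^wv\|^2.$$
By (\ref{span}) and $t\leq1$,
\begin{equation}\label{control}
\|\ell^wv\|^2\lesssim|\ell|^2\,t^{-2k_0-1}E,\qquad\ell\in V,
\end{equation}
so it suffices to show that $E\lesssim\|u\|^2$ for small $t$. The Gram matrix of $1,s,\dots,s^{k_0}$ in $L^2(0,1)$ is positive definite. After rescaling, this gives for all $f_0,\dots,f_{k_0}\in L^2(\rr^n)$,
\begin{equation}\label{gram}
\sum_{j=0}^{k_0}t^{2j+1}\|f_j\|^2\lesssim\int_0^t\Big\|\sum_{j=0}^{k_0}s^jf_j\Big\|^2ds.
\end{equation}
Taylor's formula in $V$ reads
$$\sum_{j=0}^{k_0}\frac{(-s)^j}{j!}M^ja_m=e^{-sM}a_m+\rho_m(s),\qquad\rho_m(s)\in V,\quad|\rho_m(s)|\lesssim t^{k_0+1},$$
for $0\leq s\leq t$. By (\ref{control}), $\|\rho_m(s)^wv\|^2\lesssim tE$. Applying (\ref{gram}) with $f_j=(-1)^j(M^ja_m)^wv/j!$, summing over $m$ and using (\ref{energy}), we obtain
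$$E\lesssim\|u\|^2+t^2E.$$
If $t\leq t_0$ with $t_0$ small enough, depending only on $q$, the last term is absorbed by the left-hand side. This proves the case $p=1$.

\medskip
\noindent
\textit{Step 4: products.} With $s=t/p$, formula (\ref{egorov}) gives on $\sch$
$$\ell_1^w\cdots\ell_p^w\,T_t=\big[\ell_1^wT_s\big]\big[(e^{sM}\ell_2)^wT_s\big]\cdots\big[(e^{(p-1)sM}\ell_p)^wT_s\big].$$
The form $e^{(j-1)sM}\ell_j$ lies in $V$ and has norm $\lesssim|\ell_j|$. Applying Step~3 to each bracket completes the proof of Proposition~\ref{prop}.\qed

\section{Appendix}

For completeness, we justify two standard facts used above. Neither involves the singular space.

\subsection{Weyl calculus}\label{weyl}

Let $\Gamma^\mu$ be the class of smooth symbols such that $|\partial^\alpha a(X)|\leq C_\alpha\langle X\rangle^{\mu-|\alpha|}$ for all $\alpha$. It contains $\langle X\rangle^\mu$. We use the following properties \cite[Theorems~18.5.4, 18.6.2 and~18.6.3]{Ho}. If $a\in\Gamma^\mu$, then $a^w$ is continuous on $\sch$ and on $\sch'$, and it is bounded on $L^2$ when $\mu=0$. If moreover $b\in\Gamma^\nu$, then $a^wb^w=(ab+r)^w$ with $r\in\Gamma^{\mu+\nu-2}$.

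Let $H=(\langle X\rangle^2)^w=1+|x|^2+|D_x|^2$. For $a\in\Gamma^{2k}$, the composition formula gives $a^w=b^wH+r^w$, where $b=a\langle X\rangle^{-2}$ and $r$ both belong to $\Gamma^{2k-2}$. By induction on $k\in\nn$,
$$\|a^wv\|\leq C_a\sum_{j=0}^k\|H^jv\|,\qquad v\in\sch.$$
The operator $N^{2\kappa}$ of Section~\ref{sec2} has its symbol in $\Gamma^4$, so (\ref{order4}) follows from the case $k=2$.

\subsection{The semigroup on the Schwartz space}

We check that $t\mapsto T_tu$ is continuous with values in $\sch$ when $u\in\sch$. Let $\Pi_k$ be the orthogonal projection onto the span of the Hermite functions of degree $k$. The norms
$$\|u\|_m^2=\sum_{k\geq0}(1+k)^{2m}\|\Pi_ku\|^2,\qquad m\in\nn,$$
define the space $\sch$ and its topology. Since $P$ is quadratic in the creation and annihilation operators, $\Pi_jP\Pi_k$ has norm $O(1+k)$ and vanishes for $|j-k|>2$.

For $R\geq1$, put $\omega_k=\min(1+k,R)^m$ and $W=\sum_k\omega_k\Pi_k$. This operator is an isomorphism of $L^2$ and of $\sch$. When $|j-k|\leq2$, we have $\omega_j/\omega_k-1=O((1+k)^{-1})$ uniformly in $R$. Hence
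$$B=\sum_{|j-k|\leq2}\Big(\frac{\omega_j}{\omega_k}-1\Big)\Pi_jP\Pi_k$$
is bounded on $L^2$, with norm at most a constant $C_m$ independent of $R$. We have $WP=(P+B)W$ on $\sch$. By closure, $W$ preserves $D(q)$ and the identity holds there. As $P$ is accretive,
$$\frac{d}{dt}\|WT_tu\|^2=-2\re\big((P+B)WT_tu,WT_tu\big)\leq2C_m\|WT_tu\|^2.$$
Integrating and letting $R\to+\infty$ gives $\|T_tu\|_m\leq e^{C_mt}\|u\|_m$. Continuity in $\sch$ now follows from continuity in $L^2$ and the inequality $\|v\|_m^2\leq\|v\|\,\|v\|_{2m}$.

\end{document}
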